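\documentclass[11pt,leqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsfonts,amssymb,hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}

\theoremstyle{remark}
\newtheorem{question}[lemma]{Question}
\newtheorem{remark}[lemma]{Remark}

\def\N{\mathbb{N}}
\def\Z{\mathbb{Z}}
\def\F{\mathbb{F}}
\def\cP{\mathcal{P}}
\def\cE{\mathcal{E}}
\def\cF{\mathcal{F}}

\title{Strong conciseness beyond equationally Noetherian groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
De las Heras and Zozaya proved that a word with fewer than $2^{\aleph_0}$ values in a profinite group has only finitely many, provided that the group has a dense equationally Noetherian subgroup. We show that some proviso is needed: the word $x^4$, and every $n$-Engel word with $n\ge 3$, takes countably infinitely many values in a suitable pro-$2$ group, and so does $[x,y]^{p^2}$ in a $2$-generator pro-$p$ group. This disproves the Strong Conciseness Conjecture. We then replace equational Noetherianity by conditions that are both necessary and sufficient, and we prove that every word is strongly concise in virtually abelian-by-nilpotent profinite groups.
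\end{abstract}
\maketitle

\section{Introduction}

A \emph{word} $w$ in $k$ variables, that is, an element of the free group of rank $k$, induces a map $G^k\to G$ on any group $G$. We write $w\{G\}$ for the image of this map and $w(G)$ for the \emph{verbal subgroup} that the image generates. The word is \emph{concise} in a class of groups if, within that class, finiteness of $w\{G\}$ forces finiteness of $w(G)$. It is \emph{strongly concise} in a class of profinite groups if the weaker assumption $|w\{G\}|<2^{\aleph_0}$ already does so. When no class is named, we mean the class of all profinite groups.

Ivanov~\cite{Iv} refuted P.~Hall's conjecture that all words are concise in all groups, but his example is not residually finite. Detomi, Morigi and Shumyatsky~\cite{DMS} conjectured that in a profinite group $w(G)$ is finite whenever $w\{G\}$ is countable. Detomi, Klopsch and Shumyatsky~\cite{DKS} extended this to the \emph{Strong Conciseness Conjecture}, which asserts that every word is strongly concise. They verified it for multilinear commutators and for several other words, including $x^2$, $x^3$, $x^6$ and $[x,y,y]$. The Engel words $[x,{}_n\,y]$ are strongly concise in finitely generated profinite groups (Khukhro and Shumyatsky~\cite{KS}), and all words are strongly concise in virtually nilpotent profinite groups (\cite[Theorem 1.2]{DKS} and Detomi~\cite{De}).

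Our starting point is the theorem of de las Heras and Zozaya \cite[Theorem 1.1]{HZ} that the implication
\begin{equation}\label{eq: implication}
|w\{G\}|<2^{\aleph_0}\quad\Longrightarrow\quad w\{G\}\text{ is finite}
\end{equation}
holds for every word $w$ if the profinite group $G$ has a dense equationally Noetherian subgroup. One would like to have \eqref{eq: implication} with no assumption on $G$, as the conjecture predicts. Our main result is that this is false, even for very short words, and even for finitely generated groups.

\begin{theorem}\label{thm: main}
Let $p$ be a prime. In each of the following cases there is a profinite group $G$ of the stated kind such that $w\{G\}$ is countably infinite:
\begin{itemize}
\item[\textup{(i)}] $w=x^n$, where $n\ge1$ is divisible by $p^2$, and $G$ is a nilpotent-by-abelian pro-$p$ group of finite exponent;
\item[\textup{(ii)}] $w=[x,y]^n$, where $n\ge1$ is divisible by $p^2$, and $G$ is a soluble $2$-generator pro-$p$ group;
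\item[\textup{(iii)}] $w=[x,{}_n\,y]$, where $n\ge3$, and $G$ is a (nilpotent of class $2$)-by-abelian pro-$2$ group of finite exponent.
\end{itemize}
In particular, none of these words is strongly concise.
\end{theorem}

Thus the conjectures of \cite{DMS} and \cite{DKS} both fail, and finite generation cannot be omitted from the theorem of \cite{KS}. Together with \cite[Theorem 1.1 and Corollary 1.4]{DKS}, part (iii) settles the case of Engel words.

\begin{corollary}
The $n$-Engel word is strongly concise if and only if $n\le2$.
\end{corollary}

The examples also have a consequence for finite groups. A word $w$ has a \emph{gap} if there is $\eta>0$ such that $w$ is a law in every finite group in which $w=1$ holds with probability greater than $1-\eta$. The $2$-Engel word has a gap~\cite{DJMN}, and so does $x^n$ among groups with a bounded number of generators~\cite{MM}. The general problem is listed as open in \cite[Section 13]{ABGK}, where Question~13.1 asks about power words.

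\begin{corollary}\label{cor: gap}
None of the words in Theorem~\ref{thm: main} has a gap. The words in \textup{(ii)} have no gap even among $2$-generator finite $p$-groups.
\end{corollary}

\medskip

We next determine what a dense subgroup $H$ must satisfy for \eqref{eq: implication} to hold. For $h=(h_1,\dots,h_k)\in H^k$ and $1\le i\le k$, put
\[
Z(h,i)=\{z\in H\mid w(h_1,\dots,h_{i-1},h_iz,h_{i+1},\dots,h_k)=w(h)\}.
\]
Borrowing a term from model theory (\textit{cf.}~\cite[\S 6.7]{Ho}), we define a \emph{$w$-ladder} in $H$ to be a pair of infinite sequences $(a_i)$, $(b_j)$ in $H^k$ such that $w(a_ib_j)=w(a_i)$ holds exactly when $i<j$.

\begin{theorem}\label{thm: criterion}
Let $H$ be a dense subgroup of a profinite group $G$, and let $w$ be a word with $|w\{G\}|<2^{\aleph_0}$. The following are equivalent:
\begin{itemize}
\item[\textup{(i)}] $w\{G\}$ is finite;
\item[\textup{(ii)}] every intersection of sets $Z(h,i)$ equals the intersection of finitely many of its terms;
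\item[\textup{(iii)}] there is no $w$-ladder in $H$.
\end{itemize}
\end{theorem}

Equational Noetherianity requires every system of equations over $H$, in any finite number of unknowns, to be equivalent to a finite subsystem. Condition (ii) requires this only for equations in one unknown and of one particular shape. Hence Theorem~\ref{thm: criterion} contains \cite[Theorem 1.1]{HZ}. By (iii), it also applies to every word when the first-order theory of $H$ is stable.

Finally, we answer \cite[Question 1.7]{HZ} in the affirmative.

\begin{theorem}\label{thm: AN}
Every word is strongly concise in the class of virtually abelian-by-nilpotent profinite groups.
\end{theorem}

This includes the virtually nilpotent case of \cite{DKS, De}, as well as \cite[Corollary 1.5(ii)]{HZ}, where the nilpotent quotient is finitely generated. It covers all metabelian groups, whereas $x^4$ already fails to be strongly concise in centre-by-metabelian groups (Remark~\ref{rem: x4}).

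In our examples $w\{G\}$ is infinite, so they do not decide whether all words are concise in profinite groups. We also leave open \cite[Question 1.6]{HZ}, on abelian-by-polyprocyclic groups, and the following.

\begin{question}
Is $x^n$ strongly concise for every squarefree $n$?
\end{question}

\section{Preliminaries}

We write $x^y=y^{-1}xy$ and $[x,y]=x^{-1}x^y$, and we put $[x,{}_0\,y]=x$ and $[x,{}_{n+1}\,y]=[[x,{}_n\,y],y]$. Tuples are multiplied coordinatewise. Two facts from \cite{DKS} will be needed; the first is obtained by applying Proposition~2.1 of that paper to each non-empty clopen subset.

\begin{lemma}[{\cite[Proposition 2.1 and Lemma 2.2]{DKS}}]\label{lem: DKS}
\leavevmode
\begin{itemize}
\item[\textup{(i)}] If a continuous map between profinite spaces takes fewer than $2^{\aleph_0}$ values, then the points at which it is locally constant form a dense open set.
\item[\textup{(ii)}] In a profinite group, a conjugacy class with fewer than $2^{\aleph_0}$ elements is finite.
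\end{itemize}
\end{lemma}

\begin{lemma}\label{lem: locally constant}
For a word $w$ in $k$ variables and a profinite group $G$, the following are equivalent: $w\{G\}$ is finite; $w$ is locally constant on $G^k$; $w$ is constant on the cosets of $N^k$ for some open normal subgroup $N$ of $G$.
\end{lemma}
\begin{proof}
If $w\{G\}$ is finite, then the fibres of $w$ are closed and finite in number, hence open. The second condition implies the third by compactness, and the third clearly implies the first.
\end{proof}

\section{Proof of the main result}

In both constructions below, the values of $w$ lie in a Cartesian product of finite $p$-groups $E_m$. Most components of a value vanish because they are given by sums whose terms repeat along orbits of length $p$. This is the counting principle familiar from the transfer.

\subsection{Powers}
Write $n=pqn'$, where $q\ge p$ is a power of $p$ and $p\nmid n'$. In a $p$-group, $g^n=1$ if and only if $g^{pq}=1$.

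Let $V$ be the additive group of $\F_p[[t]]$, and let $Y=\Z_p\ltimes V$, where a topological generator $\tau$ of $\Z_p$ acts as multiplication by $1+t$. For $m\ge1$, let $Y_m$ be the finite quotient $(\Z/p^m\Z)\ltimes(V/t^mV)$, and let $V_m$ and $L_m$ be the images in $Y_m$ of $V$ and $t^{m-1}V$. Both are normal in $Y_m$, and $|L_m|=p$. We write $Y_m$ multiplicatively.

Let $A_m$ be the right regular $\F_pY_m$-module, with basis $X_y$ for $y\in Y_m$. We denote by $a(y)$ the coefficient of $X_y$ in $a\in A_m$, and we put $a(D)=\sum_{y\in D}a(y)$ for $D\subseteq Y_m$. Let $\varepsilon_m\colon A_m\to\F_p[Y_m/V_m]$ be the natural map. For $u\in V_m$ put $\sigma_u=1+u+\dots+u^{p-1}$, and define
\[
S_m=\operatorname{span}\{(a\sigma_u)^{\otimes q}\mid a\in A_m,\ u\in V_m\setminus L_m\}\le A_m^{\otimes q}.
\]
Since $(a\sigma_u)y=(ay)\sigma_{u^y}$, this subspace is $Y_m$-invariant. Hence $Y_m$ acts on the algebra obtained from the tensor algebra of $A_m$ by factoring out $S_m$ and all components of degree greater than $q$. Let $J_m$ be the ideal of this algebra spanned by the components of positive degree, and put
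\[
E_m=1+J_m .
\]
This is a finite $p$-group of class at most $q$ on which $Y_m$ acts. Taking the component of degree one gives a $Y_m$-equivariant homomorphism $\pi\colon E_m\to A_m$. As $(1+\xi)^q=1+\xi^q$ in characteristic $p$, we have
\begin{equation}\label{eq: qth power}
e^q=1+\pi(e)^{\otimes q}\qquad(e\in E_m),
\end{equation}
where the tensor is read modulo $S_m$. In particular, $E_m$ has exponent dividing $pq$.

\begin{lemma}\label{lem: powers}
Let $g=ue\in V_m\ltimes E_m$, with $u\in V_m$ and $e\in E_m$.
\begin{itemize}
\item[\textup{(i)}] If $u\notin L_m\setminus\{1\}$, then $g^{pq}=1$.
\item[\textup{(ii)}] If $u\in L_m\setminus\{1\}$ and $\varepsilon_m(\pi(e))\ne0$, then $g^{pq}\ne1$.
\end{itemize}
\end{lemma}
\begin{proof}
Put $a=\pi(e)$. The element $g^p=e^{u^{p-1}}\cdots e^ue$ lies in $E_m$, and $\pi(g^p)=a\sigma_u$. By \eqref{eq: qth power}, $g^{pq}=1$ if and only if $(a\sigma_u)^{\otimes q}\in S_m$. Since $\sigma_1=0$, this proves (i).

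For (ii), choose a coset $C$ of $V_m$ in $Y_m$ with $a(C)\ne0$. For $b\in A_m$ define
\[
P(b)=\sum_{D}\ \prod_{y\in D}b(y)^{q/p},
\]
where $D$ runs over the cosets of $L_m$ contained in $C$. This is a homogeneous polynomial of degree $q$ in the coefficients of $b$, so there is a linear form $\lambda$ on $A_m^{\otimes q}$ with $P(b)=\lambda(b^{\otimes q})$ for all $b$.

Suppose that $b=a'\sigma_{u'}$, with $a'\in A_m$ and $u'\in V_m\setminus L_m$. Then $b(yu')=b(y)$ for all $y$. Right multiplication by $u'$ permutes the cosets $D$ in orbits of length $p$, and the summands of $P(b)$ are constant along each orbit. Therefore $P(b)=0$, and it follows that $\lambda(S_m)=0$.

On the other hand, $u$ generates $L_m$, so all the coefficients of $a\sigma_u$ on a coset $D$ are equal to $a(D)$. Thus
\[
\lambda\big((a\sigma_u)^{\otimes q}\big)=\sum_D a(D)^q=\sum_D a(D)=a(C)\ne0,
\]
and $(a\sigma_u)^{\otimes q}\notin S_m$.
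\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm: main}\textup{(i)} and \textup{(ii)}]
Let $Y$ act on $E=\prod_{m\ge1}E_m$ through its quotients $Y_m$. Then $Y\ltimes E$ is a soluble pro-$p$ group, and $K=V\ltimes E$ is a closed normal subgroup with abelian quotient. Moreover, $K$ is nilpotent-by-abelian, of exponent dividing $p^2q$.

Let $g=ue\in K$, with $u\in V$ and $e=(e_m)\in E$. Then $g^n\in E$, and by Lemma~\ref{lem: powers}(i) its $m$th component is trivial unless $u\in t^{m-1}V\setminus t^mV$. This condition holds for at most one $m$. Hence all $n$th powers of elements of $K$ lie in the countable set $\bigcup_m E_m$.

Now let $\alpha\in K$ be the element whose $V$-coordinate is the constant series $1$ and whose component in each $E_m$ is $1+X_1$. Put $c_j=[\alpha,{}_j\,\tau]\in K$. The $V$-coordinate of $c_j$ is $t^j$. The map
\[
\rho_m\colon K\to\F_p[Y_m/V_m],\qquad ue\mapsto\varepsilon_m(\pi(e_m)),
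\]
is a homomorphism, because $V$ acts trivially on the target, and it satisfies $\rho_m(g^\tau)=\rho_m(g)\tau$. Therefore $\rho_m(c_{m-1})=(\tau-1)^{m-1}$, which is non-zero since $Y_m/V_m$ is cyclic of order $p^m>m-1$. By Lemma~\ref{lem: powers}(ii), $c_{m-1}^{\,n}$ is a non-trivial element of $E_m$ for every $m$. This proves (i), with $G=K$.

For (ii), let $G$ be the closed subgroup of $Y\ltimes E$ generated by $\alpha$ and $\tau$. All commutators of $G$ lie in $K$, so $[x,y]^n$ takes countably many values in $G$. Among them are the distinct elements $c_{m-1}^{\,n}=[c_{m-2},\tau]^n$, for $m\ge2$.
\end{proof}

Every open subgroup of $K$ contains $t^{m-1}V$ and $E_m$ for large $m$, so $x^n$ is not a law in any of them. Also, no finite set of $n$th powers generates the verbal subgroup. Hence $K$ refutes the two weaker Conjectures 1.5 and 1.6 of \cite{DKS} as well.

\subsection{Engel words}
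We reset the notation. Fix $n\ge3$ and put $r=n-2$. For $m\ge2$, let $V_m=\F_2^m$, let $s=(0,\dots,0,1)\in V_m$, and let $\chi(v)=(-1)^{v_m}$ for $v\in V_m$. Let $E_m$ be the group generated by elements $e_v$, for $v\in V_m$, and a central element $z$, subject to
\[
e_v^{2^r}=z^{2^r}=1,\qquad [e_v,e_{v+s}]=z^{\chi(v)},\qquad [e_v,e_{v'}]=1\quad(v'\ne v+s).
\]
As $\chi(v+s)=-\chi(v)$, this is the central product of the Heisenberg groups $\langle e_v,e_{v+s}\rangle$ over $\Z/2^r\Z$, for $v\in\ker\chi$. In particular, $z$ has order $2^r$. The rules $e_v^u=e_{v+u}$ and $z^u=z^{\chi(u)}$ preserve the relations, so they define an action of $V_m$ on $E_m$.

We identify $E_m/\langle z\rangle$ with the group of functions $V_m\to\Z/2^r\Z$, on which $a^u(v)=a(v+u)$, and we write $\bar e$ for the image of $e\in E_m$. Put
\begin{gather*}
\varepsilon(a)=\sum_{v\in V_m} a(v),\qquad Q(a)=\sum_{v\in\ker\chi}a(v)a(v+s),\\
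B(a,b)=\sum_{v\in V_m}\chi(v)a(v)b(v+s).
\end{gather*}
The usual formulas in groups of class $2$ give
\begin{equation}\label{eq: class two}
[e,e']=z^{B(\bar e,\bar e')},\qquad e^{2^r}=z^{2^{r-1}Q(\bar e)}.
\end{equation}
Let $\iota(u)=1$ if $u=s$, and $\iota(u)=0$ otherwise. We claim that
\begin{equation}\label{eq: parity}
Q(b^u+b)\equiv B(b^u,b)\equiv\iota(u)\varepsilon(b)\pmod2 .
\end{equation}
The first congruence holds because, modulo $2$, $Q$ is a $V_m$-invariant quadratic form with polarisation $B$. For the second, note that $B(b^u,b)\equiv\sum_v b(v+u)b(v+s)$. If $u\ne s$, the terms indexed by $v$ and $v+u+s$ cancel. If $u=s$, the sum is $\sum_vb(v)^2\equiv\varepsilon(b)$.

\begin{lemma}\label{lem: Engel}
Let $x=u'e'$ and $y=ue$, with $u,u'\in V_m$ and $e,e'\in E_m$. Put $\kappa=1$ if $\chi(u)=1$, and $\kappa=r$ otherwise. Then $[x,{}_n\,y]=z^{2^{r-1}\nu}$, where
\[
\nu=\kappa\,\varepsilon(\bar e)\big(\iota(u)+\iota(u')+\iota(u+u')\big).
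\]
\end{lemma}
\begin{proof}
Put $a=\bar e'$, $b=\bar e$, $c=[x,y]\in E_m$ and $d=c^{-1}c^u$. Since $u$ has order at most $2$, we have $d^u=d^{-1}$. Moreover,
\[
\bar c=a^u-a+b-b^{u'},\qquad \bar d=\bar c^{\,u}-\bar c\equiv b+b^u+b^{u'}+b^{u+u'}\pmod 2 .
\]
As $\varepsilon(\bar c)=0$, equations \eqref{eq: class two} and \eqref{eq: parity} show that $d^{2^r}=1$, and that $\beta=B(\bar d,b)$ satisfies
\begin{equation}\label{eq: beta}
\beta\equiv\varepsilon(b)\big(\iota(u)+\iota(u')+\iota(u+u')\big)\pmod2 .
\end{equation}

We have $[x,y,y]=c^{-1}(c^u)^e=dz^{j_0}$ for some $j_0$. For any integers $\mu$ and $j$,
\[
[d^\mu z^j,y]=z^{-j}d^{-\mu}\big(d^{-\mu}z^{\chi(u)j}\big)^e=d^{-2\mu}z^{(\chi(u)-1)j-\mu\beta}.
\]
Applying this $r$ times gives $[x,{}_n\,y]=d^{(-2)^r}z^{j}=z^j$, where
\[
j=(\chi(u)-1)^rj_0-\beta\sum_{l=0}^{r-1}(\chi(u)-1)^{r-1-l}(-2)^l .
\]
The first term is divisible by $2^r$, and the sum over $l$ equals $\kappa(-2)^{r-1}$. Hence $j\equiv2^{r-1}\kappa\beta\pmod{2^r}$, and \eqref{eq: beta} finishes the proof.
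\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm: main}\textup{(iii)}]
Let $V=\F_2^{\N}$ act on $E_m$ through the projection $V\to V_m$ onto the first $m$ coordinates, and put $G=V\ltimes\prod_{m\ge2}E_m$. This is a pro-$2$ group of the required kind.

Let $x,y\in G$ have $V$-coordinates $u'$ and $u$. Then $[x,{}_n\,y]\in\prod_mE_m$. By Lemma~\ref{lem: Engel}, its $m$th component is trivial unless one of $u$, $u'$, $u+u'$ has its first non-zero entry in position $m$. So each value has at most three non-trivial components, and $w\{G\}$ is countable.

For a given $m$, choose $x$ and $y$ whose images in $V_m\ltimes E_m$ are $s$ and $(1,0,\dots,0)\,e_0$. Then $\nu=1$ in Lemma~\ref{lem: Engel}, so the $m$th component of $[x,{}_n\,y]$ is non-trivial. As this can be done for every $m$, the set $w\{G\}$ is infinite.
\end{proof}

\begin{remark}\label{rem: x4}
Take $r=1$, so that $E_m$ is a central product of dihedral groups of order $8$. By \eqref{eq: class two} and \eqref{eq: parity},
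\[
(ue)^4=(e^ue)^2=z^{\iota(u)\varepsilon(\bar e)}.
\]
Hence the group $G$ just constructed, which is now centre-by-metabelian of exponent $8$, has exactly $\aleph_0$ fourth powers. The formula also shows that the proportion of elements of $V_m\ltimes E_m$ with $x^4\neq1$ is $2^{-m-1}$. In \cite[Section 13]{ABGK} a gap for $x^4$ is attributed to Laffey; by this computation, any such statement must exclude $2$-groups.
\end{remark}

\begin{proof}[Proof of Corollary~\ref{cor: gap}]
Let $G$ be the group constructed above for $w$. For $m\ge2$, let $G_m$ be its image in $Y_m\ltimes E_m$ in cases (i) and (ii), or in $V_m\ltimes E_m$ in case (iii). Let $\Omega_m\subseteq G^k$ be the clopen set of tuples on which $w$ has non-trivial image in $G_m$. We have seen that each $\Omega_m$ is non-empty and that no tuple lies in more than three of these sets. Their Haar measures therefore sum to at most $3$, and so tend to $0$. Thus $w$ is not a law in any $G_m$, but $w=1$ holds in $G_m$ with probability tending to $1$. In case (ii), each $G_m$ is a $2$-generator $p$-group.
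\end{proof}

\section{Dense subgroups}

This section contains the proof of Theorem~\ref{thm: criterion}. As in \cite{HZ}, the aim in the implication (ii)$\Rightarrow$(i) is to find an open marginal subgroup. We obtain it directly, without passing through irreducible components.

\begin{proof}[Proof of Theorem~\ref{thm: criterion}]
Assume (i), and take $N$ as in Lemma~\ref{lem: locally constant}. Each $Z(h,i)$ is a union of cosets of $H\cap N$, so there are only finitely many such sets, and (ii) holds. If $(a_i)$, $(b_j)$ were a $w$-ladder, then $w(a_jb_j)\ne w(a_jb_l)$ for $j<l$. The $b_j$ would then lie in distinct cosets of $N^k$, which is impossible. So (iii) holds too.

For the converses, let $U\subseteq G^k$ be the set of points at which $w$ is locally constant. By Lemma~\ref{lem: DKS}(i), $U$ is open and dense. Hence $U_0=U\cap H^k$ is dense in $G^k$.

Assume (ii). For $h\in U_0$, each set $Z(h,i)$ contains the intersection of $H$ with an open normal subgroup of $G$. By (ii), there is a single open normal subgroup $N$ such that $H\cap N\subseteq Z(h,i)$ for all $h\in U_0$ and all $i$. Since $U_0$ is dense in $G^k$ and $H\cap N$ is dense in $N$, continuity gives
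\[
w(g_1,\dots,g_iz,\dots,g_k)=w(g_1,\dots,g_k)
\]
for all $g_1,\dots,g_k\in G$, all $z\in N$ and all $i$. Thus $w$ is constant on the cosets of $N^k$, and (i) follows.

Finally, suppose that (i) fails. By Lemma~\ref{lem: locally constant}, there is a point $g\in G^k\setminus U$. We construct a $w$-ladder recursively, subject to the additional conditions $a_j\in U_0$ and $w(gb_j)\ne w(g)$. Suppose that $a_i$ and $b_i$ have been chosen for $i<j$. There is an open neighbourhood $W$ of the identity in $G^k$ such that $w(a_ib)=w(a_i)$ for all $b\in W$ and $i<j$. Since $g\notin U$, the open set $\{b\in W\mid w(gb)\ne w(g)\}$ is non-empty, and we choose $b_j\in H^k$ in it. The set
\[
\{a\in G^k\mid w(ab_l)\ne w(a)\text{ for all }l\le j\}
\]
is open and contains $g$, so we may choose $a_j\in U_0$ in it. The resulting sequences form a $w$-ladder, and (iii) fails.
\end{proof}

\section{Virtually abelian-by-nilpotent groups}

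To prove Theorem~\ref{thm: AN}, we show that in an abelian-by-nilpotent group the value of a word at one point is controlled by its values at certain translates of that point. The argument is a linear form of Bergelson's PET induction~\cite{Be}, which was extended to nilpotent groups by Leibman~\cite{Le}.

Given a sequence $h_1,h_2,\dots$ in a group and a non-empty finite set $I=\{i_1<\dots<i_l\}$ of indices, we write $h_I=h_{i_l}\cdots h_{i_1}$. Below, $I$ always denotes such a set.

\begin{proposition}\label{prop: PET}
Let $N$ be an abelian-by-nilpotent group, let $v$ be a word in $r$ variables, and let $g,h_1,h_2,\ldots\in N^r$. If $v(gh_I)=1$ for all $I$, then $v(g)=1$.
\end{proposition}
\begin{proof}
Let $A\trianglelefteq N$ be abelian with $Y=N/A$ nilpotent, and denote images in $Y$ by bars. By the Kaloujnine--Krasner theorem, $N$ embeds in the unrestricted wreath product $M_0\rtimes Y$ of $A$ by $Y$, by a map of the form $x\mapsto(\delta_0(x),\bar x)$. Put $M=M_0\oplus\Z Y$, a left $\Z Y$-module, and $\delta(x)=(\delta_0(x),\bar x-1)$. Then
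\begin{equation}\label{eq: derivation}
\delta(xy)=\delta(x)+\bar x\,\delta(y),
\end{equation}
and $\delta(x)=0$ if and only if $x=1$.

Let $\Gamma=N^r$, and let $\cF$ be the additive group of all functions $\Gamma\to M$. Call $F\in\cF$ \emph{rigid} if, for all $g,h_1,h_2,\ldots\in\Gamma$, the equalities $F(gh_I)=0$ for all $I$ imply $F(g)=0$. We must show that $\delta\circ v$ is rigid.

For any function $F$ on $\Gamma$, define its translates by $F^h(\gamma)=F(\gamma h)$. Then:
\begin{equation}\label{eq: difference}
\text{if $F\in\cF$ and $F^h-F$ is rigid for all $h\in\Gamma$, then $F$ is rigid.}
\end{equation}
Indeed, if $F(gh_I)=0$ for all $I$, then $F^{h_1}-F$ vanishes at $gh_I$ whenever $1\notin I$. Hence it vanishes at $g$, and $F(g)=F(gh_1)=0$.

Let $\cP$ be the group of functions $\Gamma\to Y$ generated, under pointwise multiplication, by the constants and the maps $\gamma\mapsto\bar\gamma_i$. It is nilpotent, and it acts pointwise on $\cF$. This action does not change zero sets, so it preserves rigidity. Translations are automorphisms of $\cP$. They fix the constants, and they act trivially on the quotient of $\cP/\cP'$ by the image of the constants. They therefore act trivially on the factors of a finite series in each tensor power of $\cP/\cP'$, and hence in each lower central factor of $\cP$. Refining the lower central series, we obtain translation-invariant normal subgroups
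\[
1=\cP_0\le\cP_1\le\dots\le\cP_d=\cP
\]
such that translations act trivially on each $\cP_j/\cP_{j-1}$.

The \emph{level} of $T\in\cP$ is the least $j$ with $T\in\cP_j$, and its \emph{type} is then the coset $T\cP_{j-1}$, where $\cP_{-1}=1$. Translations preserve both. The \emph{weight} of a finite set $\Sigma\subseteq\cP$ is the tuple $(n_d,\dots,n_0)$, where $n_j$ is the number of types represented by elements of $\Sigma$ of level $j$. Weights are well-ordered lexicographically.

\smallskip
\noindent\emph{Claim.} Let $\cE$ be a translation-invariant $\cP$-submodule of $\cF$ consisting of rigid functions, and let $\Xi$ be the additive group of all $\xi\in\cF$ such that $\xi^h-\xi\in\cE$ for every $h$. Then, for every finite $\Sigma\subseteq\cP$, each function
\[
F\in\cE+\sum_{T\in\Sigma}T\,\Xi
\]
is rigid.
\smallskip

We argue by induction on the weight of $\Sigma$, the case $\Sigma=\varnothing$ being the hypothesis. Write $F\equiv\sum_{T\in\Sigma}T\xi_T$ modulo $\cE$, with $\xi_T\in\Xi$. Choose $T_0\in\Sigma$ of minimal level $\ell$, and put $F_0=T_0^{-1}F$. For $h\in\Gamma$,
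\[
F_0^h-F_0\equiv\sum_{T\in\Sigma\setminus\{T_0\}}\big((T_0^{-1}T)^h-T_0^{-1}T\big)\xi_T\pmod{\cE}.
\]
So $F_0^h-F_0$ has the form considered in the claim, for the set
\[
\Sigma'=\{T_0^{-1}T,\ (T_0^{-1}T)^h\mid T\in\Sigma\setminus\{T_0\}\}.
\]
At levels above $\ell$, the sets $\Sigma$ and $\Sigma'$ represent the same types, because $T_0\in\cP_\ell$. At level $\ell$, the types in $\Sigma'$ correspond bijectively, under multiplication by $T_0$, to the types in $\Sigma$ other than that of $T_0$. Thus $\Sigma'$ has smaller weight, and $F_0^h-F_0$ is rigid. By \eqref{eq: difference}, $F_0$ is rigid, and hence so is $F$. This proves the claim.

Taking $\cE=0$, we see that the $\cP$-submodule $\cE_1$ generated by the constant functions consists of rigid functions. It is translation-invariant, so we may apply the claim again with $\cE=\cE_1$. By \eqref{eq: derivation}, the functions $\xi_i(\gamma)=\delta(\gamma_i)$ satisfy $\xi_i^h-\xi_i\in\cE_1$, and $\delta\circ v$ is a finite sum of terms $\pm T\xi_i$ with $T\in\cP$. Hence $\delta\circ v$ is rigid.
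\end{proof}

\begin{corollary}\label{cor: identity}
Let $v$ be a word in $r$ variables and let $c\ge1$. There are integers $m$ and $l$ such that, for every abelian-by-(nilpotent of class at most $c$) group $N$ and all $g,h_1,\dots,h_m\in N^r$, the element $v(g)$ is a product of $l$ conjugates of elements $v(gh_I)^{\pm1}$ with $\varnothing\ne I\subseteq\{1,\dots,m\}$.
\end{corollary}
\begin{proof}
Take the relatively free group of this variety whose free generators are the coordinates of $r$-tuples $x,y_1,y_2,\dots$. Applying Proposition~\ref{prop: PET} to its quotient by the normal closure of all the $v(xy_I)$, we find that $v(x)$ lies in this normal closure. Write $v(x)$ as a product of $l$ conjugates of elements $v(xy_I)^{\pm1}$. This expression involves only $x,y_1,\dots,y_m$ for some $m$, and it can be specialised to $N$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm: AN}]
Let $G$ be a virtually abelian-by-nilpotent profinite group with $|w\{G\}|<2^{\aleph_0}$. By taking the closure and then the core of a suitable subgroup of finite index, we obtain an open normal abelian-by-nilpotent subgroup $N$. By Lemma~\ref{lem: DKS}(ii), every $w$-value has a finite conjugacy class in $G$.

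Fix $g\in G^k$, and define $f(\gamma)=w(g)^{-1}w(g\gamma)$ for $\gamma\in N^k$. Each value of $f$ also has a finite conjugacy class. Collecting the entries of $g$ to the left in $w(g\gamma)$, we can write $f(\gamma)=v(\varphi(\gamma))$. Here $v$ is a word in some number $r$ of variables, and $\varphi\colon N^k\to N^r$ is a homomorphism, each coordinate of which has the form $\gamma\mapsto\gamma_i^{\,a}$ for a fixed $a\in G$. Let $m$ and $l$ be given by Corollary~\ref{cor: identity}.

By Lemma~\ref{lem: DKS}(i), $f$ is locally constant on a dense open set $U\subseteq N^k$. For each non-empty $I\subseteq\{1,\dots,m\}$, the map $(h_1,\dots,h_m)\mapsto h_I$ from $(N^k)^m$ to $N^k$ is continuous and open, so the preimage of $U$ is open and dense. We may therefore choose $h_1,\dots,h_m$ with $h_I\in U$ for all these $I$. For all $\gamma$ in some neighbourhood of the identity, we then have $f(\gamma h_I)=f(h_I)$ for every $I$. Apply Corollary~\ref{cor: identity} to $\varphi(\gamma),\varphi(h_1),\dots,\varphi(h_m)$. It shows that $f(\gamma)$ is a product of $l$ conjugates of elements $f(h_I)^{\pm1}$, and there are only finitely many such products. Thus $w$ takes finitely many values on a neighbourhood of $g$. Since $g$ was arbitrary and $G^k$ is compact, $w\{G\}$ is finite.

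Consequently, $w\{G\}=w\{H\}$ for some finitely generated abstract subgroup $H$ of $G$. Finitely generated abelian-by-nilpotent groups are residually finite by a theorem of Hall~\cite{Ha}, so all quotients of $H$ are residually finite. Turner-Smith~\cite{TS} proved that every word is concise in groups with this property. Hence $w(G)=w(H)$ is finite.
\end{proof}

\end{document}
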